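\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Camb}{\mathrm{Camb}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\nm}{\curlywedge}
\newcommand{\nj}{\curlyvee}
\newcommand{\0}{\hat 0}
\newcommand{\1}{\hat 1}

\title{When rowmotion is a Kreweras complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rowmotion on a Cambrian lattice is the Kreweras complement: it reverses the core label order, which is the lattice of noncrossing partitions. We prove a converse. The core label order of a finite semidistributive lattice is a lattice reversed by rowmotion if and only if the lattice is a product of Cambrian lattices of finite Coxeter groups, cyclic Tamari lattices, and polygons. With one further condition the classification extends to all semidistrim lattices, and its trim members are exactly the Cambrian lattices. The finite Coxeter groups, including $H_3$ and $H_4$, are thus recovered from hypotheses that mention no group, root system, or module category. As corollaries, we determine when rowmotion reverses the inclusion of wide subcategories, and we show that the complex reflection groups $G(e,e,n)$ with $e,n\geq 3$ have no Cambrian lattices in this sense.
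\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be a finite lattice with labelled cover relations. Write $D(x)$ and $U(x)$ for the sets of labels on the edges going down and up from $x$. For a suitable labelling there is a unique element $\row(x)$ with
\[U(\row(x))=D(x),\]
and the permutation $\row$ is called \emph{rowmotion}. Such labellings were constructed by Thomas and Williams for trim lattices \cite{TW} and by Barnard for semidistributive lattices \cite{Bar}. Both classes are contained in the class of \emph{semidistrim} lattices of Defant and Williams \cite{DW}.

The \emph{lower face} of $x$ is the interval whose top is $x$ and whose bottom is the meet of $x$ with all the elements it covers. The \emph{upper face} is defined dually. Let $\Psi_\downarrow(x)$ and $\Psi^\uparrow(x)$ be the sets of labels occurring in these two intervals. The \emph{core label order} \cite{R3,Muh} compares elements of $\LL$ by inclusion of the sets $\Psi_\downarrow(x)$.

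\begin{definition}
Rowmotion on a semidistrim lattice $\LL$ is a \emph{Kreweras complement}, and $\LL$ is a \emph{Kreweras lattice}, if
\begin{enumerate}[(K1)]
\item the core label order is a lattice, and rowmotion reverses it; and
\item $\Psi^\uparrow(\row(x))=\Psi_\downarrow(x)$ for all $x\in\LL$.
\end{enumerate}
\end{definition}

Condition (K2) extends the defining equation of rowmotion from edges to faces. We will see that it follows from (K1) when $\LL$ is semidistributive.

We first describe the known examples. We then show that there are no others.

\subsection{Motivation: Cambrian lattices}
Let $W$ be a finite Coxeter group with Coxeter element $c$. The core label order of the Cambrian lattice $\Camb_c(W)$ is the lattice of noncrossing partitions \cite{R1,R3}, and rowmotion acts on it by the Kreweras complement \cite[Theorem 1.2]{TW}. So $\Camb_c(W)$ is a Kreweras lattice.

This example motivated the definition of rowmotion on trim lattices. In general, however, rowmotion is far less orderly. Thomas and Williams report unpredictable orders for the weak order, and even for torsion classes of tilted algebras, whose lattices are trim and have regular Hasse diagrams \cite[Section 7]{TW}. Later work has found good behaviour one family at a time \cite{DL,BD,ABC}. It is natural to ask how much of the Cambrian picture depends on having a Coxeter group to begin with.

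\subsection{Motivation: polygons and cyclic Tamari lattices}
A \emph{polygon} is a lattice whose Hasse diagram is a cycle. Its two maximal chains are its \emph{sides}. Every polygon is a Kreweras lattice: its core label sets are the empty set, the singletons, and the set of all labels, and rowmotion exchanges $\0$ and $\1$. A polygon is Cambrian exactly when one of its sides has length two.

The \emph{cyclic Tamari lattice} of rank $n$, introduced by Barkley and Defant \cite{BD}, is the lattice of torsion classes of nilpotent representations of an oriented $n$-cycle. It too is a Kreweras lattice (Section~\ref{sec:tubes}). Its size is the Catalan number of type $B_n$, but it is not trim.

\subsection{Classification: Kreweras lattices}
Our main theorem says that this list is complete.

\begin{theorem}\label{thm:main}
A finite semidistrim lattice is a Kreweras lattice if and only if it is a direct product of
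\begin{itemize}
\item Cambrian lattices of finite Coxeter groups,
\item cyclic Tamari lattices of rank at least three, and
\item polygons.
\end{itemize}
A finite semidistributive lattice is such a product if and only if it satisfies \textup{(K1)}.
\end{theorem}

In particular, the size of every Kreweras lattice is a Coxeter--Catalan number. For trim lattices we obtain a converse to the motivating theorem of \cite{TW}, and with it a purely order-theoretic definition of Cambrian lattices.

\begin{corollary}\label{cor:trim}
A finite lattice is a Cambrian lattice of a finite Coxeter group if and only if it is trim and its rowmotion is a Kreweras complement.
\end{corollary}

\subsection{Algebras and complex reflection groups}
If an algebra has finitely many torsion classes, they are in bijection with its wide subcategories. Rowmotion therefore permutes the wide subcategories.

\begin{corollary}\label{cor:alg}
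Let $\Lambda$ be a finite-dimensional algebra with finitely many torsion classes. Rowmotion reverses the inclusion of wide subcategories if and only if the lattice of torsion classes is a product as in Theorem~\ref{thm:main}. If $\Lambda$ is representation finite and its module category has no cycles, this happens if and only if that lattice is Cambrian.
\end{corollary}

Noncrossing partitions and the Kreweras complement are also defined for well-generated complex reflection groups. The classification rules out Cambrian lattices for an infinite family of these.

\begin{corollary}\label{cor:complex}
For $e,n\geq 3$, no Kreweras lattice has core label order isomorphic to the noncrossing partition lattice of $G(e,e,n)$.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:lattices} recalls what we need about semidistrim lattices. In Section~\ref{sec:krew} we show that a Kreweras lattice has the face structure of a simple polytope, and we attach a weighted quiver to it. Section~\ref{sec:examples} treats the examples. In Section~\ref{sec:three} we classify the lattices of rank three, where $A_3$, $B_3$, and $H_3$ emerge from the ears of a triangulated polygon. In Section~\ref{sec:proof} we glue faces of rank three to show that the quiver determines the lattice, and to construct a root system on which $\row^2$ acts as a Coxeter element. This proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:history} discusses related work and the limits of the result.

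\section{Lattices: Labellings and Faces}\label{sec:lattices}

All lattices in this paper are finite.

\subsection{Semidistrim lattices}
The join- and meet-irreducible elements of a semidistrim lattice come in pairs $(j_i,m_i)$, indexed by a set $\JJ$ of \emph{labels}. We have $j_i\not\leq m_i$, while every element below $j_i$ other than $j_i$ itself lies below $m_i$. For $x\in\LL$ and $S\subseteq\JJ$, put
\[J(x)=\{i: j_i\leq x\},\quad M(x)=\{i: m_i\geq x\},\quad j_S=\bigvee_{s\in S}j_s,\quad m_S=\bigwedge_{s\in S}m_s.\]
A set $S$ is \emph{independent} if $j_s\leq m_t$ for all distinct $s,t\in S$. We use the following properties in place of the definition.

\begin{theorem}[{\cite[Sections 5--7]{DW}}]\label{thm:DW}
Trim lattices and semidistributive lattices are semidistrim, as are duals and products of semidistrim lattices. Let $\LL$ be semidistrim.
\begin{enumerate}
\item For each cover $x\lessdot y$, the set $M(x)\cap J(y)$ has exactly one element $i$, the label of the cover. We have $y=x\vee j_i$ and $x=y\wedge m_i$. If $\LL$ is semidistributive, then $j_i$ is the least element whose join with $x$ is $y$.
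\item The maps $D$ and $U$ are bijections from $\LL$ to the independent sets, with inverses $S\mapsto j_S$ and $S\mapsto m_S$.
\item Each interval $[u,v]$ is semidistrim. Its label set is $M(u)\cap J(v)$, its irreducibles are the elements $u\vee j_i$ and $v\wedge m_i$, and its covers have the same labels as in $\LL$.
\end{enumerate}
\end{theorem}

Like any finite lattice, $\LL$ is determined by the relations $j_i\leq m_k$. These relations are unchanged in an interval, so an interval is determined, as a labelled lattice, by its label set. For an interval $I$ we write $D_I$ and $U_I$ for the downward and upward labels within $I$.

We let rowmotion act on independent sets by $K(S)=D(m_S)$. Thus
\[D(x)=K(U(x))\qquad\text{and}\qquad m_S=j_{K(S)}.\]

\subsection{Faces}
For $B\subseteq U(x)$, the interval $[x,y]$ with $y=x\vee j_B$ is a \emph{face} of \emph{type} $B$ and \emph{rank} $|B|$. Apply Theorem~\ref{thm:DW}(2) in $[x,\1]$. It shows that the edges of the face at $y$ are labelled by $B$. So are its edges at $x$, since no larger subset of $U(x)$ has the same join as $B$. Hence $x=y\wedge m_B$, and faces are equally the intervals $[y\wedge m_B,y]$ with $B\subseteq D(y)$. Lower and upper faces are faces, and a face of a face is a face of $\LL$.

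We write $\Psi(S)=\Psi_\downarrow(j_S)$. Since $S\subseteq\Psi(S)\subseteq J(j_S)$, the set $\Psi(S)$ determines $S$. We regard the core label order as an order $\preceq$ on the set $\NN$ of independent sets, and we identify a label $i$ with $\{i\}$. As $\Psi(i)=\{i\}$, we have $\Psi(S)=\{i: i\preceq S\}$.

\section{Kreweras Lattices}\label{sec:krew}

\subsection{Restriction to faces}
In this subsection we assume only (K1). Write $\nm$ and $\nj$ for meet and join in $\NN$. Meets correspond to intersections of the sets $\Psi$. Each $S$ is the join of its elements: that join $S'$ satisfies $S\subseteq\Psi(S')\subseteq\Psi(S)$, so $j_{S'}=j_S$.

An order-reversing permutation of a finite poset is an anti-automorphism. Therefore $K(\emptyset)=D(\1)$ and $K^{-1}(\emptyset)=U(\0)$ are both the greatest element of $\NN$. We call this element $A$. Its members label the atoms of $\LL$, and $j_A=\1$.

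If $i\preceq S$, then $K(S)\preceq K(i)$, so $m_S\leq m_i$. Hence
\begin{equation}\label{eq:psi}
\Psi(S)\subseteq J(j_S)\cap M(m_S).
\end{equation}
In particular, the label set of any face of type $S$ contains $\Psi(S)$.

\begin{lemma}\label{lem:restrict}
Let $I=[u,v]$ be an interval with label set $\Psi(w)$, where $w\in\NN$. For $x\in I$ and $S\preceq w$,
\[D_I(x)=D(x)\nm w,\qquad U_I(x)=U(x)\nm w,\qquad K_I^{\pm1}(S)=K^{\pm1}(S)\nm w.\]
The core label set of $S$ in $I$ is $\Psi(S)$, and $I$ satisfies \textup{(K1)}.
\end{lemma}

\begin{proof}
The independent sets of $I$ are the $S\preceq w$. Let $S=U_I(x)$, so that $x=v\wedge m_S$, and put $R=K(S)\nm w$. Since $S\preceq U(x)$,
\[D_I(x)\preceq D(x)\nm w\preceq R.\]
This gives $u\vee j_R\geq x$. On the other hand, $R\subseteq J(m_S)\cap J(v)=J(x)$. So $u\vee j_R=x$, and $R=D_I(x)$. This proves the formulas for $D_I$ and $K_I$, and shows that $K_I$ is an anti-automorphism of $[\emptyset,w]$.

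Now put $R'=K^{-1}(R)\nm w$. Then $S\preceq R'$. Also $K_I(S)=R\preceq K_I(R')$, so $R'=S$. This is the formula for $K_I^{-1}$. The formula for $U_I$ follows from $S\preceq U(x)\nm w\preceq R'$.

The lower face of $x$ in $I$ has its labels in $\Psi(D(x))\cap\Psi(w)=\Psi(R)$. It is a face of type $R$, so it has all of these labels.
\end{proof}

\begin{proposition}\label{prop:K2}
A semidistributive lattice satisfying \textup{(K1)} also satisfies \textup{(K2)}.
\end{proposition}

\begin{proof}
We use induction on $|\LL|$. Let $[m_B,v]$ be the upper face of $m_B$. We must show that its labels lie in $\Psi(B)$. If $v\neq\1$, then this face is an upper face within the lower face of $v$, and we are done by Lemma~\ref{lem:restrict} and induction.

Suppose that $v=\1$. Then $B\subseteq A$, so the lower face of $j_B$ is $[\0,j_B]$ and $\Psi(B)=J(j_B)$. We prove by downward induction that $U(x)\preceq B$ for all $x\geq m_B$. This is clear for $x=\1$. Assume it for $x$, and let $m_B\leq x'\lessdot x$, with label $d$. Let $I=[z,x]$ be the lower face of $x$, and put $w=D(x)$ and $R=B\nm w$. Note that $K(B)\preceq w$.

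We claim that $R\subseteq w$. Let $r\in R$. Since $j_r\not\leq z=x\wedge m_w$, there is $a\in w$ with $j_r\not\leq m_a$. Then $(x\wedge m_a)\vee j_r=x$, so semidistributivity gives $j_a\leq j_r\leq j_B$. Thus $a\in\Psi(B)\cap\Psi(w)=\Psi(R)$. If $a\neq r$, then $j_a<j_r$ forces $j_a\leq m_R$, contrary to \eqref{eq:psi}. So $r=a\in w$.

The element $z\vee m_B$ of $I$ has downward labels $K(B)$ in $I$. By Lemma~\ref{lem:restrict} its upward labels in $I$ are $R$, so it equals $x\wedge m_R$. Hence $x'$ lies in the face $[x\wedge m_R,x]$, and $d\in R$. Therefore
\[D(x')\succeq D_I(x')=K(d)\nm w\succeq K(B),\]
which says that $U(x')\preceq B$.
\end{proof}

\subsection{Regularity}
From now on $\LL$ is a Kreweras lattice, of \emph{rank} $n=|A|$. By (K2), its dual is also a Kreweras lattice.

\begin{proposition}
A face of type $B$ has label set $\Psi(B)$. It is a Kreweras lattice with core label order $[\emptyset,B]$.
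\end{proposition}

\begin{proof}
Let $[x,y]$ be the face, and let $I$ be the lower face of $y$. Then $U_I(x)=B$. The face lies both in $I$ and in the upper face of $x$. By (K2) and Lemma~\ref{lem:restrict}, its labels lie in $\Psi(U(x)\nm D(y))=\Psi(B)$. So every face has the stated label set. Lemma~\ref{lem:restrict} now gives (K1) for each face, and (K2) is immediate.
\end{proof}

\begin{proposition}\label{prop:regular}
The lattice $\NN$ is graded, and $S$ has rank $|S|$. Every element of $\LL$ lies on exactly $n$ edges.
\end{proposition}

\begin{proof}
This is clear for $n\leq1$, so let $n\geq 2$. By induction on $|\LL|$, the interval $[\emptyset,w]$ is graded of length $|w|$ whenever $w\neq A$. For $w\neq\emptyset$, the interval $[w,A]$ is anti-isomorphic to both $[\emptyset,K(w)]$ and $[\emptyset,K^{-1}(w)]$. So it is graded of length $|K(w)|=|K^{-1}(w)|$.

Let $x\neq\0,\1$, and let $i$ label an edge at $x$. Measure $[i,A]$ along a chain through whichever of $D(x)$ and $U(x)$ contains $i$. This gives
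\begin{equation}\label{eq:degree}
|D(x)|+|U(x)|=|K(i)|+1.
\end{equation}

Next we show that $A\setminus\{a\}$ is a coatom of $\NN$ for each $a\in A$. Suppose that $A\setminus\{a\}\preceq w\neq A$, and let $[z,j_w]$ be the lower face of $j_w$. If $z\neq\0$, then $z$ lies above an atom. Its label is not in $\Psi(w)$, so it is $a$. Then $j_w\geq j_A=\1$, a contradiction. So $z=\0$, whence $w\subseteq A$ and $w=A\setminus\{a\}$.

Applying \eqref{eq:degree} to $j_{A\setminus\{a\}}$ shows that $|K(b)|=n-1$ for every $b\in A$. Following maximal chains of $\LL$ and using \eqref{eq:degree} at each step, we find that $|K(i)|=n-1$ for all labels $i$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:span}
Any set of edges at $x$ is the set of edges at $x$ of a unique face. The type of this face is the join in $\NN$ of their labels.
\end{proposition}

We say that the edges \emph{span} the face.

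\begin{proof}
Let $\Phi$ be a face of type $w$ through $x$, and put $S=D_\Phi(x)$. Then
\[K_\Phi(S\nj U_\Phi(x))=K_\Phi(S)\nm S=\emptyset,\]
since $\Psi(K(S))\subseteq J(m_S)$ and $\Psi(S)\subseteq M(m_S)$ are disjoint. So the labels of $\Phi$ at $x$ have join $w$. Moreover, $\Phi$ consists of the elements that can be reached from $x$ along edges with labels in $\Psi(w)$. This proves uniqueness.

For existence, by induction on $n$ it suffices to find, for each edge at $x$, a face of rank $n-1$ through $x$ that omits it. We work upward from $\0$, where the claim is clear. Let $e$ be a downward edge at $x$. At its lower end there are $n-1$ faces of rank $n-1$ containing $e$. By uniqueness they omit the $n-1$ other edges at $x$, one each. To omit $e$ itself, repeat the argument with another downward edge. If there is none, take the upper face of $x$.
\end{proof}

\subsection{Lines and quivers}
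Write $i\perp k$ if $i\preceq K(k)$, or equivalently $k\preceq K^{-1}(i)$. This relation is not symmetric. It implies $j_i\leq m_k$, and it holds whenever $i\in D(x)$ and $k\in U(x)$.

A \emph{line} is an element $\ell\in\NN$ of rank two, and its \emph{points} are the labels in $\Psi(\ell)$. Two distinct points of $\ell$ have join $\ell$. We will often use the following consequence without comment: if two points of a line are $\perp k$, then all of its points are, and likewise with the arguments reversed.

By Proposition~\ref{prop:regular}, the faces of rank two are polygons. From now on, a polygon of $\LL$ means such a face. In a polygon of type $\{a,b\}$, the labels along the two sides read $a,\dots,b$ and $b,\dots,a$. Edges that are neither first nor last on their side are \emph{inner}. For each point $i$ of $\ell$ there is a unique point $k$ of $\ell$ with $i\perp k$, namely $K^{-1}(i)\nm\ell$. It is the label that follows $i$ along a side, and we call it the \emph{successor} of $i$. Taking successors permutes the points of $\ell$ in a single cycle.

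An edge $x\lessdot y$ labelled $i$ with $y\neq j_i$ is the last edge of a side of some polygon. The first edge of the other side is lower and is also labelled $i$. Hence:
\begin{equation}\label{eq:shard}
\text{every edge labelled $i$ is joined to the edge below $j_i$ by such steps.}
\end{equation}

\begin{definition}
The \emph{quiver} $Q(S)$ of an independent set $S$ has vertex set $S$. It has an arrow $a\to b$ if the side starting with $a$, in a polygon of type $\{a,b\}$, has inner edges. The number of these inner edges is the \emph{weight} of the arrow. The quiver of $\LL$ is $Q=Q(A)$.
\end{definition}

Thus $a\to b$ exactly when $a\not\perp b$. The next lemma describes how the quiver changes as we move up an edge.

\begin{lemma}\label{lem:rules}
Let $x\lessdot y$ have label $i$, and let $k,k'\in U(y)$ be distinct. Let $P$ and $P'$ be the polygons that this edge spans with the edges $k$ and $k'$.
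\begin{enumerate}
\item If $x\lessdot y$ is an inner edge of $P$, then $k\perp k'$.
\item Suppose that $x$ is the bottom of both $P$ and $P'$, of types $\{i,a\}$ and $\{i,b\}$. If neither $a\to b$ nor $a\to i\to b$ holds, then $k\perp k'$. If exactly one of them holds, then $k\to k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to the face spanned by the three edges, we may assume that $n=3$ and $y=j_i$. Let $d$ be the label preceding $i$ in $P$. If $x$ is the bottom of $P'$, then $d\perp u$ for both $u\in U(x)$, so $d\perp k'$. As $i\perp k'$ and $k\preceq d\nj i$, we get $k\perp k'$.

Otherwise $x\lessdot y$ is an inner edge of both polygons containing it. By \eqref{eq:shard}, it is the only edge labelled $i$, so only two lines contain $i$. Applying $K^{-1}$, the line $K^{-1}(i)=\{k,k'\}$ has only two points. Hence $k\perp k'$.

(2) We have $i\perp k'$ and $i\nj k=i\nj a$. So $k\perp k'$ if and only if $a\perp k'$. If $i\perp b$, then $k'=b$. If $a\perp i$, then $a\perp k'$ is equivalent to $a\perp b$. In either case, $k\perp k'$ if and only if $a\perp b$. Finally, suppose that $a\to i\to b$ and $a\perp b$. Then $k'\neq b$, so $a\perp k'$ would imply $a\perp i$, which is false.
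\end{proof}

\begin{corollary}\label{cor:acyclic}
If $Q$ is acyclic, then so is the quiver of every face.
\end{corollary}

\begin{proof}
Let $x\lessdot y$. By Lemma~\ref{lem:rules}(1), an oriented cycle in $Q(U(y))$ avoids every $k$ for which $x\lessdot y$ is an inner edge. By Lemma~\ref{lem:rules}(2), it then gives a closed directed walk in $Q(U(x))$. So every $Q(U(y))$ is acyclic, by upward induction.
\end{proof}

\begin{lemma}\label{lem:source}
Let $s$ be a source of $Q(U(x))$, and let $y=x\vee j_s$. Then $M(y)=M(x)\setminus\{s\}$.
\end{lemma}

\begin{proof}
Every other label at $x$ is $\perp s$. So the face $\Phi$ spanned by the other edges has type $K(s)$. We have $s\in U(x')$ for all $x'\in\Phi$ above $x$. Indeed, if $s\in U(x')$ and $e\in U_\Phi(x')$, then $e\perp s$, so the polygon they span has a side labelled $e,s$.

Let $i\in M(x)\setminus\{s\}$, and let $x'$ be the meet of $m_i$ with the top of $\Phi$. Then $x'\neq m_i$, since $U(m_i)=\{i\}$. So some upper cover of $x'$ lies below $m_i$. It is not in $\Phi$, so its label is $s$. Therefore $y\leq m_i$.
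\end{proof}

\section{The Examples}\label{sec:examples}

A product of Kreweras lattices is a Kreweras lattice, and its quiver is the disjoint union of the quivers of the factors. We now verify that the two main families are Kreweras lattices, and record what we need about them. Both are semidistributive, so it suffices to check (K1).

\subsection{Cambrian lattices}\label{sec:camb}
We use the following facts from \cite{R1,R2} and \cite[Sections 1.2 and 2.3]{TW}. The lattice $\Camb_c(W)$ is trim, and is a quotient of the weak order. Each class has a least element $x$, which is $c$-sortable, and a greatest element $\pi^\uparrow(x)$. The labels are the positive roots, with $J(x)=\inv(x)$ and $M(x)$ the complement of $\inv(\pi^\uparrow(x))$. The set $D(x)$ consists of the roots of the cover reflections of $x$. There is a bijection $x\mapsto\pi$ to the noncrossing partitions such that $D(x)$ spans the moved space of $\pi$, and $U(x)$ spans the moved space of $\pi^{-1}c$. Noncrossing partitions form a lattice under inclusion of moved spaces, and $\pi\mapsto\pi^{-1}c$ reverses this order \cite{BW}.

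Let $x'$ be the meet, in weak order, of $x$ and the elements it covers. Then $\inv(x)\setminus\inv(x')$ is the set of positive roots in the span of $D(x)$, and $D(x)$ is its simple system. The class of $x'$ is the bottom $z$ of the lower face of $x$. So $\Psi_\downarrow(x)=\inv(x)\setminus\inv(\pi^\uparrow(z))$ is contained in this set of roots. It also contains $D(x)$ and is closed under positive combinations, so the two sets are equal. This proves (K1).

The quiver of $\Camb_c(W)$ is the Coxeter diagram, with $s\to t$ of weight $m(s,t)-2$ when $s$ precedes $t$ in $c$.

\begin{definition}
A \emph{root labelling} of a Kreweras lattice assigns to each label $i$ a vector $\beta_i$, in a real vector space with a bilinear form $E$, subject to the following condition. Every polygon has a side of length two. If its other side reads $k_1,\dots,k_m$, and $[r]=\sin(r\pi/m)/\sin(\pi/m)$, then
\begin{gather*}
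E(\beta_{k_1},\beta_{k_1})=E(\beta_{k_m},\beta_{k_m})=1,\quad E(\beta_{k_m},\beta_{k_1})=0,\quad E(\beta_{k_1},\beta_{k_m})=-[2],\\
\beta_{k_r}=[r]\,\beta_{k_1}+[r-1]\,\beta_{k_m}.
\end{gather*}
\end{definition}

The identities $[r+1]+[r-1]=[2][r]$ and $[r]^2-[r+1][r-1]=1$ have three consequences. First, $E(\beta_i,\beta_i)=1$ for every label $i$ of a polygon. Second, $E(\beta_i,\beta_k)=0$ whenever $k$ follows $i$ on a side. Third, the two vectors at any vertex of a polygon form a basis of its plane, and they determine its other vectors by formulas that depend only on the shape of the polygon. In particular, a root labelling is determined by its values on the atoms.

\begin{lemma}\label{lem:cambroots}
The positive roots form a root labelling of $\Camb_c(W)$.
\end{lemma}

\begin{proof}
Normalize the invariant form by $\langle\beta,\beta\rangle=2$ for all roots $\beta$, and let $E(v,v')=\langle(1-c)^{-1}v,v'\rangle$. Then $E(v,v')+E(v',v)=\langle v,v'\rangle$. Let $\pi$ be noncrossing. Each vector in its moved space has the form $(1-\pi)z=(1-c)z$ with $z$ fixed by $\pi^{-1}c$. So $E$ pairs it to zero with the moved space of $\pi^{-1}c$. Therefore $i\perp k$ implies $E(\beta_i,\beta_k)=0$.

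A polygon is an interval of a trim lattice, so it is trim \cite{Tho}, and hence has a side of length two. Its $m$ labels are the positive roots of a dihedral system with simple roots $\beta_{k_1}$ and $\beta_{k_m}$. As $k_m\perp k_1$, this gives the four values of $E$. Finally, $\beta_{k_{r+1}}$ is the unique positive root in this plane with $E(\beta_{k_r},\beta_{k_{r+1}})=0$, which gives the formula by induction on $r$.
\end{proof}

\subsection{Cyclic Tamari lattices}\label{sec:tubes}
Consider an abelian length category with finitely many torsion classes. They form a semidistributive lattice whose labels are the bricks. For a torsion class $\TT$, let $\alpha(\TT)$ consist of the $X\in\TT$ such that every map from an object of $\TT$ to $X$ has its kernel in $\TT$. By \cite{AP,Eno}, $\alpha$ is a bijection onto the wide subcategories. The simple objects of $\alpha(\TT)$ are $D(\TT)$, and its bricks are $\Psi_\downarrow(\TT)$. The dual statements hold for $U(\TT)$. The core label order is thus the lattice of wide subcategories.

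Suppose that the category is hereditary. Let $S=U(\TT)$, so that $\TT$ consists of the objects with no nonzero map to $S$. We recall the standard argument (compare \cite{IT}) that
\[\alpha(\TT)=\{X:\Hom(X,s)=\Ext^1(X,s)=0\text{ for all }s\in S\}.\]
Let $X$ lie in the right side, and let $g\colon Y\to X$ with $Y\in\TT$. Then $\Hom(\ker g,s)$ embeds in $\Ext^1(\operatorname{im}g,s)$, which is a quotient of $\Ext^1(X,s)=0$. So $X\in\alpha(\TT)$. Conversely, let $X\in\alpha(\TT)$, take an extension $0\to s\to Y\to X\to0$, and let $Y'$ be the torsion part of $Y$. The kernel of $Y'\to X$ is both torsion and torsion-free, so it vanishes. The cokernel of $s\to Y/Y'$ is a quotient of $X$, and it is torsion-free by the dual property of $s$. So it also vanishes, and the extension splits.

Thus rowmotion takes each wide subcategory to its perpendicular category, and (K1) holds. This applies to the cyclic Tamari lattice of rank $n\geq3$. Its quiver is the oriented $n$-cycle with all weights $1$.

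\section{Kreweras Lattices of Rank Three}\label{sec:three}

We say that $\LL$ is \emph{determined by its quiver} if every isomorphism from $Q$ to the weighted quiver of another Kreweras lattice extends to an isomorphism of lattices. This is clear in rank at most two.

\begin{proposition}\label{prop:three}
A Kreweras lattice of rank three is determined by its quiver. The quiver either has an isolated vertex, or is an oriented triangle with weights $1$, or is an orientation of a path with weights $(1,1)$, $(1,2)$, or $(1,3)$.
\end{proposition}

\begin{proof}
Let $A=\{a,b,c\}$ and $N=|\JJ|$. We consider three cases.

\medskip
\emph{Case I: $Q$ has an isolated vertex $a$.} The upper face of $j_a$ is $[j_a,\1]$, of type $\{b,c\}$. By Lemma~\ref{lem:source}, it contains every label other than $a$. So $a\perp i$ and $i\perp a$ for all $i\neq a$. Hence $j_a\leq m_i$ and $j_i\leq m_a$ for all such $i$, and $\LL$ is the product of a two-element chain and a polygon.

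\medskip
\emph{Case II: $Q$ has an oriented cycle.} Call a line \emph{thick} if its quiver has arrows in both directions. If $i\notin A$, then the edge below $j_i$ is an inner edge of some polygon. By Lemma~\ref{lem:rules}(1), the line $K^{-1}(i)$ is not thick. Dually, neither is $K(i)$. So if $\ell$ is thick, then $K(\ell)$ and $K^{-1}(\ell)$ both belong to $A$.

If $\{a,b\}$ is thick, both of these labels must be $c$, and we are in Case I. We may therefore suppose that the arrows are exactly $a\to b\to c\to a$. Every statement below also holds after cyclically permuting $a,b,c$.

Let $l_a\neq b$ be the successor of $a$ in $a\nj b$. Then $K^{-1}(a)=\{l_a,c\}$, and this line is thick by Lemma~\ref{lem:rules}(2). So it equals $K(i)$ for some $i\in A$. Since $c\perp i$, we have $i=b$. It follows that $K^{-2}(a)=b$ and $l_a\perp b$. Thus the sides of $a\nj b$ read $a,l_a,b$ and $b,a$.

Put $e_a=K^{-1}(a\nj b)$, so that $K^{-1}(e_a)=b\nj c$. In the line $K^{-1}(a)=K(b)$:
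\begin{itemize}
\item the successor of $l_a$ is $K^{-1}(l_a\nj a)=e_a$;
\item the successor of $e_a$ is $c$, because $e_a\perp c$;
\item the predecessor of $l_a$ is $K(l_a\nj b)=K^{-1}(c\nj a)=e_c$; and
\item the predecessor of $e_c$ is $c$, because $c\perp e_c$.
\end{itemize}
So the sides of this line read $l_a,e_a,c$ and $c,e_c,l_a$. Finally, $K^{-1}(l_a)=\{b,e_a\}$ has only two points, since $b\perp e_a$ and $e_a\perp b$.

We have found nine labels $i$. They are distinct, because their lines $K^{-1}(i)$ are. These lines involve no further labels, and they include the three lines through two atoms. By upward induction there are no other labels. So we know every line as a labelled polygon. The labels and directions of the edges at one end of an edge are now determined by those at the other end. Since an element is determined by its downward labels, $\LL$ is determined by $Q$.

\medskip
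\emph{Case III: $Q$ is acyclic and connected.} There are $2N+2$ elements, $3N+3$ edges, and $N+3$ polygons; three of the polygons contain $\0$, and the others are the upper faces of the join-irreducibles. By Proposition~\ref{prop:span} the polygons form a closed connected surface. Its Euler characteristic is $2$, so it is a sphere.

Walk from $\0$ to $\1$, always leaving $x$ along a source of $Q(U(x))$. This is possible by Corollary~\ref{cor:acyclic}. By Lemma~\ref{lem:source}, this chain uses each label once, and each of its elements satisfies $J(x)\cup M(x)=\JJ$.

Each step keeps two of the three polygons at the current element and replaces the third. Number the polygons at $\0$ by \emph{positions} $1,2,3$, and let each new polygon inherit the position of the one it replaces. Give each edge at the current element the position of the polygon that omits it.

Consider a step $x\lessdot y$ with label $s$, and another label $e$ at $x$. Then $e\perp s$. We claim that the label $e'$ in the same position at $y$ is the successor of $s$ in $s\nj e$. This is clear unless $y$ is the top of that polygon and the side starting with $s$ has an inner label. In that event the side through $x$ has length two, by Corollary~\ref{cor:acyclic}. The inner label then lies in neither $J(x)$ nor $M(x)$, which is impossible.

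The step therefore replaces a polygon of type $K(s)$ by one of type $K^{-1}(s)$. These lines have the same number of points, namely the number of lines through $s$. So the size of the polygon in each position is constant. If $e$ and $f$ are the two other labels at $x$ and $e\perp f$, then $e\perp f'$ and $s\perp f'$, so $e'\perp f'$.

Call two positions \emph{linked} if the polygon in the third position is not a square. The labels in linked positions are related by $\perp$ in exactly one direction. A step in the third position preserves this direction. A step in one of the two positions requires one direction and reverses it. Hence \emph{linked positions are used alternately}.

Name the atoms so that $b\perp a$, $c\perp a$, and $c\perp b$. We close up the walk by the path
\[\1\gtrdot j_b\vee j_c\gtrdot j_c\gtrdot\0,\]
whose labels are $a,b,c$. Each of these steps replaces a polygon containing $\1$ by the polygon of the same type containing $\0$. The closed walk enters each of the $N+3$ polygons exactly once. Linked positions still alternate around it, although a full turn may permute the positions.

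Suppose that all positions are linked. There are $N+3$ edges joining our chain to the $N+1$ elements outside it. So some outside element $v$ satisfies $x\lessdot v\lessdot x'$ with $x$ and $x'$ on the chain. The polygon spanned by these two edges must be $[x,x']$, and its other side is part of the chain. That side has at least three edges and uses only two positions. This contradicts alternation with the third position.

So $Q$ is a path. One position, say $2$, always holds a square. The others hold polygons with $p+2$ and $q+2$ vertices, where $p,q\geq3$ and the weights are $p-2$ and $q-2$. Between consecutive steps in position $2$, the walk uses each of positions $1$ and $3$ once, and so crosses a square from one corner to the opposite corner. Thus there are $h$ squares, where $3h=N+3\geq8$. They are joined at opposite corners, by $h$ edges that we call \emph{bridges}, into a closed necklace.

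Every other polygon contains exactly one bridge, and the four neighbours of a square are the polygons that contain its two bridges. So the squares are disjoint, and every other polygon has exactly four vertices on the necklace. The necklace cuts the sphere into two discs. Each disc holds $h$ polygons, whose sizes alternate around it. The dual of each disc is therefore a triangulation of an $h$-gon, without interior vertices, whose vertices lie alternately in $p-2$ and $q-2$ triangles.

A triangulation has an ear, so we may assume that $p=3$. If $q=3$, then two ears are adjacent, and $h=3$. Otherwise $h$ is even. If $h=4$, then $q=4$. If $h>4$, removing the ears leaves a triangulated $(h/2)$-gon in which every vertex lies in $q-4$ triangles. This forces $q=5$ and $h=6$. These are the stated weights, and in each case the triangulation is unique.

Let $\LL'$ have the same quiver. The quiver determines how $\0$ and its edges lie on the necklace. Matching the two necklaces square by square gives an isomorphism of the two spheres that respects $\0$ and the given bijection of atoms. We check by upward induction that it preserves directions. At $x\neq\0$, every edge lies in a polygon with a downward edge, and such a polygon has already been treated. It remains to orient the third polygon when $x$ is join-irreducible. That polygon has a side of length two, and Lemma~\ref{lem:rules} identifies such a side from the polygons through the element covered by $x$. So $\LL$ is determined by $Q$.
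\end{proof}

By Section~\ref{sec:camb}, every acyclic quiver in Proposition~\ref{prop:three} is the quiver of a Cambrian lattice. So a Kreweras lattice of rank at most three with acyclic quiver is Cambrian.

\section{Proof of the Classification}\label{sec:proof}

\subsection{Gluing faces}
Call a face \emph{small} if its rank is at most three. The polygons containing an edge match the other edges at one end with the other edges at the opposite end. An isomorphism of faces respects this matching. It is therefore determined by its effect on the edges at a single element.

\begin{proposition}\label{prop:unique}
Every Kreweras lattice is determined by its quiver.
\end{proposition}

\begin{proof}
Let $\LL'$ have the same quiver as $\LL$. We proceed along a linear extension of $\LL$. On reaching $x$, we define an element $\varphi(x)\in\LL'$ and a bijection $\varphi_x$ from the edges at $x$ to the edges at $\varphi(x)$. For each small face $\Phi$ with bottom $x$, we also define an isomorphism $\iota_\Phi$ onto a face of $\LL'$. We maintain the following condition:
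\begin{equation}\label{eq:glue}
\text{for each small face $\Phi\ni x$, the map $\iota_\Phi$ agrees with $\varphi(x)$ and $\varphi_x$.}
\end{equation}
If $\Phi'\subseteq\Phi$ and both maps are defined, they agree at the bottom of $\Phi'$, so $\iota_\Phi$ restricts to $\iota_{\Phi'}$.

At $\0$ we use the given isomorphism of quivers and Proposition~\ref{prop:three}. Let $x\neq\0$, and let $f$ be an edge at $x$. Choose a downward edge $e$ at $x$, and define $\varphi(x)$ and $\varphi_x(f)$ using the face spanned by $e$ and $f$. Another choice $e'$ gives the same result, because $e$, $e'$, and $f$ span a small face whose bottom is below $x$. So \eqref{eq:glue} holds for every small face with a downward edge at $x$.

Any two edges at $x$ lie in such a face. Hence $\varphi_x$ is injective, and so bijective. For the same reason it preserves directions, and it preserves the weighted quiver on the upward edges. Proposition~\ref{prop:three} now supplies $\iota_\Phi$ for the small faces with bottom $x$.

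The resulting map $\varphi$ is a covering map of Hasse diagrams that preserves directions. Only $\0$ can map to $\0$, so $\varphi$ is an isomorphism.
\end{proof}

\subsection{Acyclic quivers}
Suppose that $Q$ is acyclic. Let $m(a,b)$ be the number of points of the line $\{a,b\}$, and let $W$ be the Coxeter group with these exponents. The orientation of $Q$ gives a Coxeter element $c$. Let $V$ have basis $(\alpha_a)_{a\in A}$, and define a bilinear form on it by
\[E(\alpha_a,\alpha_b)=\begin{cases}1&\text{if }a=b,\\-2\cos(\pi/m(a,b))&\text{if }a\to b,\\0&\text{otherwise.}\end{cases}\]
Its matrix is unitriangular in a suitable order, so $E$ is nondegenerate.

\begin{proposition}\label{prop:finite}
If $Q$ is acyclic, then $W$ is finite and $\LL\cong\Camb_c(W)$.
\end{proposition}

\begin{proof}
We may assume that $n\geq4$. By Corollary~\ref{cor:acyclic} and Section~\ref{sec:three}, every small face $\Phi$ is Cambrian. By Lemma~\ref{lem:cambroots}, it has a root labelling in a space $V_\Phi$ whose basis is given by its atoms. For $\Phi'\subseteq\Phi$, this labelling restricts to that of $\Phi'$ through an embedding $V_{\Phi'}\to V_\Phi$ that preserves the forms, because a root labelling is determined by its atoms.

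We now repeat the induction of Proposition~\ref{prop:unique}. This time $\varphi_x$ assigns a vector of $V$ to each edge at $x$, starting with the $\alpha_a$ at $\0$. The map $\iota_\Phi\colon V_\Phi\to V$ is linear and preserves the forms, and \eqref{eq:glue} says that it carries the roots of $\Phi$ at $x$ to the vectors assigned there. As before, $\varphi_x$ is well defined by the small faces with a downward edge at $x$. If $\Phi$ has bottom $x$, define $\iota_\Phi$ on the basis of $V_\Phi$ using $\varphi_x$. It preserves the forms, because any two upward edges at $x$ lie in a small face with a downward edge.

By \eqref{eq:shard}, edges with the same label receive the same vector. We have therefore constructed a root labelling $\beta$ of $\LL$ in $V$.

Let $V(S)$ be the span of the $\beta_s$ with $s\in S$. Crossing an edge does not change the span of the vectors at the current element, so these vectors always form a basis of $V$. Moreover, $E(\beta_d,\beta_u)=0$ for $d\in D(x)$ and $u\in U(x)$. Comparing dimensions,
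\[V(K(S))=\{v: E(v,V(S))=0\}.\]
Define $C\in GL(V)$ by $E(Cv,v')=-E(v',v)$. Then $C$ preserves $E$, and
\[V(K^2(S))=C\,V(S).\]
Since $\NN$ is finite, some power of $C$ preserves each line $\mathbb{R}\alpha_a$. This power acts on each $\alpha_a$ by $\pm1$, so $C$ has finite order.

Howlett \cite{How} proved that the map $C$ defined in this way is the action of $c^{\pm1}$ in the reflection representation of $W$, and that it has finite order only if $W$ is finite. So $W$ is finite. The lattices $\LL$ and $\Camb_c(W)$ have the same quiver, and Proposition~\ref{prop:unique} shows that they are isomorphic.
\end{proof}

\subsection{Quivers with oriented cycles}

\begin{proposition}\label{prop:cycle}
Suppose that $Q$ is connected and contains an oriented cycle, and that $n\geq3$. Then $Q$ is the oriented $n$-cycle with all weights $1$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=3$ being part of Proposition~\ref{prop:three}. Let $n\geq4$. The same proposition shows that $a\to b$ and $a\to i\to b$ never hold together. So Lemma~\ref{lem:rules}(2) describes the quiver of the upper face of an atom $j_i$ exactly. It is obtained from $Q$ by \emph{contracting} $i$: delete $i$, and add an arrow $a\to b$ for each path $a\to i\to b$ with $a\neq b$.

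Let $Z$ be a shortest oriented cycle of $Q$. It has no chords. Suppose that $Z\neq A$, and choose a vertex $v\notin Z$ adjacent to $Z$. By induction, $Z\cup\{v\}$ is not the type of a proper face. So $Z\cup\{v\}=A$, and $|Z|\geq3$. Contracting a vertex of $Z$ gives a face of rank $n-1$ whose quiver is connected and contains an oriented cycle of length $n-2$. This contradicts the inductive hypothesis. So $Q$ is an oriented $n$-cycle.

Let $a\to b\to i$ be consecutive arrows. As $n\geq4$, we have $i\perp a$ and $i\perp b$, so $a,b\in U(j_i)$. The quiver of the upper face of $j_i$ is an oriented cycle of length $n-1$. By induction, $a\to b$ has weight $1$.
\end{proof}

\subsection{The main theorem}

{\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
The Kreweras lattices are exactly the products of Cambrian lattices, cyclic Tamari lattices of rank at least three, and polygons. For semidistributive lattices, \textup{(K2)} may be omitted.
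\end{theorem}
\addtocounter{theorem}{-1}}

\begin{proof}
These products are Kreweras lattices by Section~\ref{sec:examples}. Conversely, let $\LL$ be a Kreweras lattice. Each connected component of $Q$ is the quiver of a face containing $\0$. By Proposition~\ref{prop:unique}, $\LL$ is the product of these faces, so we may assume that $Q$ is connected.

If $Q$ is acyclic, then $\LL$ is Cambrian by Proposition~\ref{prop:finite}. If $Q$ has an oriented cycle and $n=2$, then $\LL$ is a polygon. If $Q$ has an oriented cycle and $n\geq3$, then $\LL$ is a cyclic Tamari lattice by Propositions~\ref{prop:cycle} and~\ref{prop:unique}. The last assertion is Proposition~\ref{prop:K2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trim}]
Cambrian lattices are trim Kreweras lattices. For the converse, recall that intervals of trim lattices are trim \cite{Tho}. A polygon with no side of length two has more join-irreducibles than its length, so it is not trim. Every cyclic Tamari lattice of rank at least three contains such a polygon, as we see by contracting vertices of its quiver. So every factor of a trim Kreweras lattice is Cambrian, and hence so is their product.
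\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The lattice of torsion classes is semidistributive, and its core label order is the lattice of wide subcategories (Section~\ref{sec:tubes}). So the hypothesis on rowmotion is exactly (K1). Under the additional assumptions on $\Lambda$, the lattice is trim \cite[Corollary 1.5]{TW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
The noncrossing partition lattice of $G(e,e,n)$ has a lower interval isomorphic to that of $G(e,e,3)$. In this interval, every element of rank two lies above $3$ or $e$ atoms \cite{BC}. The interval would be the core label order of a face of rank three. But in each case of the proof of Proposition~\ref{prop:three}, some line has only two points.
\end{proof}

\section{History and Open Questions}\label{sec:history}

\subsection{History}
The core label order originates in Reading's shard intersection order \cite{R3}. M\"uhle studied it for congruence uniform lattices \cite{Muh}, and Enomoto identified it with the lattice of wide subcategories \cite{Eno}. That the lattices in Theorem~\ref{thm:main} have Kreweras-like rowmotion is essentially contained in \cite{R1,R3,IT,TW,BD}. The new content of the theorem is the converse.

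The theorem is analogous to the Fomin--Zelevinsky classification of cluster algebras of finite type \cite{FZ}, but no exchange matrix is given in advance, and the noncrystallographic types appear. Nagano \cite{Nag} has recently proposed a different order-theoretic counterpart of mutation, which produces lattices beyond the Cambrian ones. Several ideas in our proof have earlier sources. The reduction to rank three follows the spirit of Tits's local approach to buildings \cite{Tits}. Root labellings are modelled on the frameworks of Reading and Speyer \cite{RS}. The removal of ears is the basic step in the theory of Conway--Coxeter friezes \cite{CC}.

\subsection{Weaker hypotheses}
We do not know whether (K2) follows from (K1) for semidistrim lattices that are not semidistributive. Nor do we know whether it is necessary to assume, in (K1), that the core label order is a lattice. Neither question affects lattices of torsion classes.

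\subsection{Periodicity}
Theorem~\ref{thm:main} classifies the lattices on which rowmotion is a Kreweras complement. It does not classify those on which rowmotion merely has small order. For example, rowmotion on the order ideals of a root poset is conjugate to the Kreweras complement \cite{AST}. Our results give no case-free explanation of this fact. They do show that it cannot come from the core label order in the way it does for Cambrian lattices, since the only distributive Kreweras lattices are the Boolean ones.

\begin{thebibliography}{ABC+}
\bibitem[ABC+]{ABC} B.~Adenbaum, E.~Barnard, C.~Ceballos, C.~Chenevi\`ere, C.~Defant, S.~Hopkins, M.~M\"uller, M.~Rubey, and J.~Striker, \emph{Invariance of rowmotion for variants of the Tamari lattice}, arXiv:2609.12983.
\bibitem[AST]{AST} D.~Armstrong, C.~Stump, and H.~Thomas, \emph{A uniform bijection between nonnesting and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{365} (2013).
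\bibitem[AP]{AP} S.~Asai and C.~Pfeifer, \emph{Wide subcategories and lattices of torsion classes}, Algebr. Represent. Theory \textbf{25} (2022).
\bibitem[BD]{BD} G.~Barkley and C.~Defant, \emph{The affine Tamari lattice}, arXiv:2502.07198.
\bibitem[Bar]{Bar} E.~Barnard, \emph{The canonical join complex}, Electron. J. Combin. \textbf{26} (2019).
\bibitem[BC]{BC} D.~Bessis and R.~Corran, \emph{Non-crossing partitions of type $(e,e,r)$}, Adv. Math. \textbf{202} (2006).
\bibitem[BW]{BW} T.~Brady and C.~Watt, \emph{Non-crossing partition lattices in finite real reflection groups}, Trans. Amer. Math. Soc. \textbf{360} (2008).
\bibitem[CC]{CC} J.~H.~Conway and H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973).
\bibitem[DL]{DL} C.~Defant and J.~Lin, \emph{Rowmotion on $m$-Tamari and biCambrian lattices}, Comb. Theory \textbf{4} (2024).
\bibitem[DW]{DW} C.~Defant and N.~Williams, \emph{Semidistrim lattices}, Forum Math. Sigma \textbf{11} (2023).
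\bibitem[Eno]{Eno} H.~Enomoto, \emph{From the lattice of torsion classes to the posets of wide subcategories and ICE-closed subcategories}, Algebr. Represent. Theory \textbf{26} (2023).
\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: finite type classification}, Invent. Math. \textbf{154} (2003).
\bibitem[How]{How} R.~B.~Howlett, \emph{Coxeter groups and $M$-matrices}, Bull. London Math. Soc. \textbf{14} (1982).
\bibitem[IT]{IT} C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009).
\bibitem[M\"uh]{Muh} H.~M\"uhle, \emph{The core label order of a congruence-uniform lattice}, Algebra Universalis \textbf{80} (2019).
\bibitem[Nag]{Nag} K.~Nagano, \emph{Flip of lattices}, arXiv:2605.09601.
\bibitem[R1]{R1} N.~Reading, \emph{Clusters, Coxeter-sortable elements and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{359} (2007).
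\bibitem[R2]{R2} N.~Reading, \emph{Sortable elements and Cambrian lattices}, Algebra Universalis \textbf{56} (2007).
\bibitem[R3]{R3} N.~Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. \textbf{33} (2011).
\bibitem[RS]{RS} N.~Reading and D.~Speyer, \emph{Combinatorial frameworks for cluster algebras}, Int. Math. Res. Not. (2016).
\bibitem[Tho]{Tho} H.~Thomas, \emph{An analogue of distributivity for ungraded lattices}, Order \textbf{23} (2006).
\bibitem[TW]{TW} H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion}, Proc. Lond. Math. Soc. \textbf{119} (2019).
\bibitem[Tit]{Tits} J.~Tits, \emph{A local approach to buildings}, in: The Geometric Vein, Springer, 1981.
\end{thebibliography}

\end{document}
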